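\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Infinite Dimensional Forms of the Theorems of Krivine and Dvoretzky}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the families $\A$ of finite subsets of $\nn$ for which every Schauder basis has, for some $p$, a single block sequence that is almost isometric to the $\ell^p$ basis on each member of $\A$. In particular, spreading models do capture Krivine's theorem once a set of tuples of density zero is disregarded. We also prove that every infinite dimensional Banach space of finite cotype contains almost isometric copies of the infinite dimensional integer lattice of some $\ell^p$, and we characterize the solid symmetric subsets of $\ell^p$ that always embed in this way. Finally, every infinite dimensional Banach space contains a sequence whose segments $x_n,\ldots,x_{2n}$ are $(1+O(\log^{-2}n))$-equivalent to orthonormal systems, and the exponent $2$ is optimal.
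\end{abstract}

\maketitle

\section{Introduction}

Krivine's theorem \cite{K} provides, for every Schauder basis, an exponent $p$ and finite block sequences of any length that are almost isometric to the basis of $\ell^p$. It gives no relation between the sequences of different lengths. This paper is about the extent to which they can be assembled into one infinite object. We first recall the known obstructions.

\subsection{Krivine's theorem and spreading models}
By Tsirelson's example \cite{T}, the infinite object cannot be a copy of $\ell^p$ or $c_0$. The next candidate is a spreading model in the sense of A. Brunel and L. Sucheston \cite{BS}, where only the sets $F$ with $|F|\le\min F$ are controlled. E. Odell and Th. Schlumprecht \cite{OS} excluded this too. S. A. Argyros, V. Kanellopoulos and K. Tyros \cite{AKT} then used plegma families to place a transfinite hierarchy between spreading models and finite representability, and proved that none of its levels captures Krivine's theorem.

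Each of these notions asks for countably many vectors that behave like the $\ell^p$ basis on the members of a particular family of finite sets. We treat all families at once.

\begin{defn}
A finite family $(x_i)_{i\in F}$ in a Banach space is an \emph{$(\ee,p)$-system} if for all $a\in\rr^F$,
\[(1-\ee)\|a\|_p\le\Big\|\sum_{i\in F}a_ix_i\Big\|\le(1+\ee)\|a\|_p.\]
\end{defn}

\begin{defn}
Let $\A$ be a family of finite subsets of $\nn$. Join two integers by an edge if they belong to a common member of $\A$. The family $\A$ is \emph{locally bounded} if, for every ball of finite radius in this graph, the members of $\A$ meeting the ball have bounded size.
\end{defn}

The graph of a locally bounded family may have infinite degrees and infinite cliques.

\subsection{An overview of the results}
Our first result locates the exact boundary of Krivine's theorem.

\begin{thm}\label{A}
For a family $\A$ of finite subsets of $\nn$ the following are equivalent.
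\begin{enumerate}
\item[(i)] The family $\A$ is locally bounded.
\item[(ii)] For every Schauder basis there is $p\in[1,\infty]$ such that for every $\ee>0$ some block sequence $(x_v)_{v\in\nn}$ is an $(\ee,p)$-system on each $F\in\A$.
\end{enumerate}
If they hold, one can also arrange that the error on $F$ tends to $0$ as $|F|\to\infty$.
\end{thm}

The Schreier family is not locally bounded. Neither are the families of plegma tuples that define higher order spreading models: the plegma paths of \cite[Chapter 1]{AKT} join a fixed set to arbitrarily long tuples in a bounded number of steps. Thus all the earlier candidates lie on the wrong side of the boundary. On the other side we have the following.

\begin{cor}\label{windows}
For every Schauder basis there is $p\in[1,\infty]$ with the following properties.
\begin{enumerate}
\item[(i)] For every $\varphi:\nn\to\nn$ there are a block sequence $(x_i)_i$ and $\ee_n\to0$ such that $(x_i)_{n\le i\le\varphi(n)}$ is an $(\ee_n,p)$-system for all $n$.
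\item[(ii)] There is a block sequence such that, for all $l$ and $\ee>0$, the proportion of $l$-subsets of $\{1,\ldots,N\}$ on which it is an $(\ee,p)$-system tends to $1$ as $N\to\infty$.
\end{enumerate}
\end{cor}

The second result is nonlinear. Let $\K(X)$ be the set of $p\in[1,\infty]$ such that for all $n$ and $\ee>0$ the space $X$ contains an infinite sequence any $n$ terms of which form an $(\ee,p)$-system. This set is never empty (see Subsection \ref{prelim}). Call $M\subseteq\ell^p$ \emph{sparse} if
\[\sup\{|\supp x|:\ x\in M,\ r\le\|x\|_p\le R\}<\infty\quad\text{for all }0<r<R.\]
Call $M$ \emph{solid} if $y\in M$ whenever $|y|\le|x|$ for some $x\in M$, and \emph{symmetric} if it is invariant under permutations of the coordinates. A metric space embeds \emph{almost isometrically} into $X$ if it admits bi-Lipschitz embeddings into $X$ with distortion arbitrarily close to $1$.

\begin{thm}\label{B}
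\begin{enumerate}
\item[(i)] If $p\in\K(X)$, then every sparse subset of $\ell^p$ embeds almost isometrically into $X$.
\item[(ii)] Let $1\le p<\infty$. A solid symmetric set $M\subseteq\ell^p$ embeds almost isometrically into every $X$ with $p\in\K(X)$ if and only if it is sparse.
\end{enumerate}
\end{thm}

For $p<\infty$ let $\Lambda_p$ be the group of integer valued elements of $\ell^p$. It is sparse, since $|\supp x|\le\|x\|_p^p$ on $\Lambda_p$. Also $\infty\notin\K(X)$ when $X$ has finite cotype. This gives the following.

\begin{cor}\label{lattice}
For every Banach space $X$ of finite cotype there is $p<\infty$ such that $\Lambda_p$ embeds almost isometrically into $X$.
\end{cor}

The corollary applies in particular to spaces of finite cotype with no unconditional basic sequence, or with no $\ell^p$ spreading model of any order. The hypothesis cannot be omitted: by \cite{BLS}, the $\{0,1\}$-valued part of $\Lambda_p$ does not embed even coarsely into Tsirelson's original space.

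For Dvoretzky's theorem \cite{D} we find the optimal rate of approximation.

\begin{thm}\label{C}
For a sequence $(\ee_k)_{k\ge0}$ in $(0,1/2]$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\sum_k\sqrt{\ee_k}=\infty$.
\item[(ii)] Every Banach space contains a sequence $(x_n)_n$ such that $(x_n)_{2^k\le n<2^{k+2}}$ is an $(\ee_k,2)$-system for all $k\ge0$.
\item[(iii)] The space $\ell^4$ contains such a sequence.
\end{enumerate}
\end{thm}

The positive parts of Theorems \ref{A} and \ref{B} come from one source. Theorem \ref{path} joins Krivine sequences of increasing quality by a path whose speed is bounded by an absolute constant.

All three characterizations concern the almost isometric problem, which is the one solved in finite dimensions by Krivine and Dvoretzky. We do not determine the families for which Theorem \ref{A}(ii) holds with a fixed large constant. In particular, the isomorphic counterexamples of \cite{OS} and \cite{AKT} are not consequences of our results.

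\subsection{Other approaches}
E. Odell, H. P. Rosenthal and Th. Schlumprecht \cite{ORS} arrange Krivine and Dvoretzky subspaces in a finite dimensional decomposition with stabilized interactions. In our language the $\ell^p$ estimates there hold on pairwise disjoint sets.

On the nonlinear side, F. Catrina, S. Ostrovska and M. I. Ostrovskii \cite{COO} proved that every locally finite subset of $\ell^2$ embeds almost isometrically into every Banach space. The sets in Theorem \ref{B} may have bounded parts that are far from compact; for instance the unit ball of $\Lambda_p$ is infinite. For such sets, F. Baudier, G. Lancien and Th. Schlumprecht \cite{BLS} used spreading models to construct Lipschitz maps on Hamming type graphs, with compression controlled by the fundamental function of the model. These maps are not almost isometric in general.

Several of our tools are borrowed. Lemma \ref{profile} is a uniform version of the stabilization argument of \cite{ORS}, which is based on H. Lemberg's proof \cite{L} of Krivine's theorem. Varying an embedding with the logarithm of the norm is the spiral gluing of \cite{OO} and \cite{COO}, and Lemma \ref{conc} is a variant of a result of \cite{COO}. The spaces of Section \ref{negative} are modifications of the space of \cite{OS}, and the use of their weight sequences follows \cite{OS} and \cite{AKT}.

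\subsection{Preliminary notation and definitions}\label{prelim}
Banach spaces are real and infinite dimensional, and $(e_i)_i$ is the usual basis of $c_{00}$. For an infinite $L\subseteq\nn$, its $i$-th element is $L(i)$. For finite sequences $a,b$ let $a\otimes b$ be the concatenation $(a_1b,a_2b,\ldots)$. This operation is associative and $\|a\otimes b\|_p=\|a\|_p\|b\|_p$. We write $1_k$ for the sequence of $k$ ones.

A seminorm on $c_{00}$ is \emph{spreading} if it is unchanged by inserting zeros. By \cite{BS}, every bounded sequence has a subsequence $(x_i)_i$ that \emph{generates} a spreading seminorm $N$. This means that $\|\sum_{j\le n}a_jx_{i_j}\|\to N(a)$ as $i_1\to\infty$, where $i_1<\cdots<i_n$.

We use Krivine's theorem with identically distributed blocks (see \cite{K}, \cite{R}, \cite{L} and \cite[Chapter 12]{MS}).

\begin{thm}\label{krivine}
For every spreading basic sequence $(y_i)_i$ there is $p\in[1,\infty]$ with the following property. For all $n$ and $\ee>0$ there are $m$ and $u\in\rr^m$ such that the vectors $\sum_{j\le m}u_jy_{(i-1)m+j}$, $1\le i\le n$, form an $(\ee,p)$-system.
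\end{thm}

Given a normalized basic sequence in $X$, apply this to the spreading model of a subsequence, and place successive copies of $u$ far out along that subsequence. We obtain an exponent $p\in\K(X)$ all of whose witnessing sequences can be taken to be block sequences. We call such a $p$ a \emph{block exponent} of the basic sequence.

\section{Lipschitz paths of Krivine sequences}

In this section we construct the path. The first step is to find one block profile that turns every spreading seminorm dominated by $\|\cdot\|_p$ into a multiple of $\|\cdot\|_p$.

\subsection{A universal profile}

\begin{lem}\label{profile}
Let $p\in[1,\infty]$, $n\in\nn$ and $\eta>0$. There are a finite sequence $b$ with $\|b\|_p=1$ and an integer $H$ with the following property. If $N$ is a spreading seminorm and $N(x)\le\|x\|_p$ whenever $|\supp x|\le H$, then
\[\big|N(a\otimes b)-N(b)\|a\|_p\big|\le\eta\|a\|_p\quad\text{for all }a\in\rr^n.\]
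\end{lem}

\begin{proof}
It suffices to find $b$ that works, with error $\eta/2$, for the spreading seminorms satisfying $N\le\|\cdot\|_p$ everywhere. Indeed, suppose that for this $b$ there is a counterexample $N_H$ for each $H$. Since $N_H\le\|\cdot\|_1$, a subsequence converges locally uniformly on each $\rr^m$, and its limit gives a contradiction.

Put $\delta=\eta/8$. If $p=\infty$ let $K=n$. If $p<\infty$ choose $K$ such that the vectors
\begin{equation}\label{net}
\big((k_i/K)^{1/p}\big)_{i\le n},\qquad k_i\in\nn\cup\{0\},\quad \sum_ik_i=K,
\end{equation}
form a $\delta$-net in the positive part of the unit sphere of $\ell^p_n$.

A spreading seminorm acts on finitely supported functions on $\rr$ by reading their values from left to right. On functions supported in $[0,1)$ define $D_ke_r=\sum_{i=0}^{k-1}e_{(r+i)/k}$. Then $D_kD_l=D_{kl}$, and $D_kx$ reads as $1_k\otimes x$. Fix an irrational $r\in(0,1)$. The vectors $v_l=l^{-1/p}D_le_r$, $l\in\nn$, are disjointly supported, have $p$-norm one, and satisfy $k^{-1/p}D_kv_l=v_{kl}$.

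Let $q_1,\ldots,q_d$ be the primes not exceeding $K$, and let $\vartheta(j)=(1-|j-R|/R)_+$. Let $c$ and $s$ be the normalizations, in the $p$-norm, of
\[\sum_{j_1,\ldots,j_d}\vartheta(j_1)\cdots\vartheta(j_d)\,v_{q_1^{j_1}\cdots q_d^{j_d}}\qquad\text{and}\qquad\big((-1)^j\vartheta(j)\big)_{0<j<2R}.\]
We have $\|\vartheta(\cdot-1)-\vartheta\|_p/\|\vartheta\|_p\to0$ as $R\to\infty$. Hence for large $R$,
\begin{equation}\label{folner}
\|k^{-1/p}D_kc-c\|_p\le\delta\quad(k\le K),\qquad\|(s,0)+(0,s)\|_p\le\delta.
\end{equation}
Set $b=c\otimes s$ and $Q(a)=N(a\otimes b)$. Pad each copy of $s$ in $a\otimes b$ with a zero, and shift the copies having a negative coefficient. Since $c\ge0$, the second estimate in (\ref{folner}) gives
\begin{equation}\label{signs}
|Q(a)-Q(|a|)|\le\delta\|a\|_p.
\end{equation}
Note that $N'(x)=N(x\otimes s)$ is also a spreading seminorm dominated by $\|\cdot\|_p$, and that $Q(a)=N'(a\otimes c)$.

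Let $p<\infty$ and let $a$ be as in (\ref{net}). In $a\otimes c$ replace each nonzero block $a_ic$ by $K^{-1/p}D_{k_i}c$. By (\ref{folner}) the total change has $p$-norm at most $\delta$. The result reads as $K^{-1/p}1_K\otimes c$, that is, as $K^{-1/p}D_Kc$, which is within $\delta$ of $c$. Thus $|Q(a)-N(b)|\le2\delta$. By (\ref{signs}) and the choice of $K$, we get $|Q(a)-N(b)|\le4\delta$ on the whole unit sphere.

Let $p=\infty$. By (\ref{folner}), $Q(1_n)\le N(b)+\delta$. By (\ref{signs}) and convexity, $Q\le N(b)+2\delta$ on $[-1,1]^n$. If $\|a\|_\infty=|a_i|=1$, let $a'$ be obtained by reversing all signs except the $i$-th. Then $2N(b)=Q(a+a')\le Q(a)+N(b)+2\delta$, which is the lower estimate.
\end{proof}

\subsection{The construction of the path}

\begin{thm}\label{path}
Let $p\in\K(X)$. Let $(n_k)_k$ be a nondecreasing sequence in $\nn$ and $(\ee_k)_k$ a nonincreasing sequence in $(0,1]$. There are linear maps $T_t:c_{00}\to X$, $t\ge0$, such that whenever $s,t\ge k-1$ and $|\supp a|\le n_k$ the following hold.
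\begin{enumerate}
\item[(i)] $\big|\|T_ta\|-\|a\|_p\big|\le\ee_k\|a\|_p$.
\item[(ii)] $\|T_ta-T_sa\|\le75\,|t-s|\,\|a\|_p$.
\end{enumerate}
If $p$ is a block exponent of a basis of $X$, then we may also require that the vectors $T_te_i$ are finitely supported and that $\min\supp T_te_i\to\infty$ as $i\to\infty$, for each $t$.
\end{thm}

\begin{proof}
By monotonicity it is enough to obtain (i) and (ii) for $s,t\in[k-1,k]$. Put $\eta_k=\ee_k/100$. Let $b_k\in\rr^{m_k}$ and $H_k$ be given by Lemma \ref{profile} for $n_k$ and $\eta_k$. We may assume that $H_k\ge n_km_k$ and that $(H_k)_k$ increases. For each $k$ choose a sequence $(x^k_i)_i$ any $2H_k$ terms of which form an $(\eta_k,p)$-system. In the block case choose block sequences. Fix pairwise disjoint infinite sets $L_k\subseteq\nn$.

\smallskip
\textbf{Step 1.} We pass from the $k$-th sequence to the next one. Diagonalizing over rational $\alpha,\beta$, we may shrink $L_k$ so that for all real $\alpha,\beta$ the sequence $(\alpha x^k_i+\beta x^{k+1}_i)_{i\in L_k}$ generates a spreading seminorm $N_{\alpha,\beta}$. By equicontinuity, the convergence is uniform when $(\alpha,\beta)$ and the coefficients range over bounded subsets of $\rr^2$ and $\rr^{H_k}$. Define
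\[U_ke_i=\sum_{j=1}^{m_k}b_k(j)\,x^k_{L_k((i-1)m_k+j)},\qquad V_ke_i=\sum_{j=1}^{m_k}b_k(j)\,x^{k+1}_{L_k((i-1)m_k+j)},\]
and let $\rho(\alpha,\beta)=N_{\alpha,\beta}(b_k)$. This is a seminorm on $\rr^2$, and $\rho(1,0)$, $\rho(0,1)$ are within $\eta_k$ of $1$. If $|\alpha|+|\beta|\le1$, Lemma \ref{profile} applies to $N_{\alpha,\beta}/2$. So, after deleting finitely many elements from $L_k$,
\begin{equation}\label{pencil}
\big|\|\alpha U_ka+\beta V_ka\|-\rho(\alpha,\beta)\|a\|_p\big|\le3\eta_k\|a\|_p
\end{equation}
whenever $|\alpha|+|\beta|\le1$ and $|\supp a|\le n_k$.

If necessary, replace $V_k$ by $-V_k$ and $\rho(\alpha,\beta)$ by $\rho(\alpha,-\beta)$, so that $\rho(1,1)\ge\rho(1,-1)$. Then $\rho(1,1)\ge\max\{\rho(1,0),\rho(0,1)\}$. For $\alpha\ge\beta\ge0$ with $\alpha+\beta=1$ we get
\[\rho(\alpha,\beta)\ge1-2\beta-\eta_k,\qquad\rho(\alpha,\beta)\ge\alpha\rho(1,1)-(\alpha-\beta)\rho(0,1)\ge\beta-\eta_k.\]
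Hence $\rho(\alpha,\beta)\ge1/3-\eta_k\ge1/4$. The case $\beta\ge\alpha$ is symmetric.

\smallskip
\textbf{Step 2.} We move inside the span of the $(k+1)$-th sequence. Let $|\supp a|\le n_k$. Since $L_k\cap L_{k+1}=\emptyset$, the vector $\alpha V_ka+\beta U_{k+1}a$ is a combination of at most $2H_{k+1}$ distinct terms of $(x_i^{k+1})_i$, with coefficients of $p$-norm $\|(\alpha,\beta)\|_p\|a\|_p$. Thus (\ref{pencil}) also holds for the pair $V_k,U_{k+1}$, with $\|\cdot\|_p$ in place of $\rho$.

\smallskip
\textbf{Step 3.} Put $S_{k-1}=U_k$ and $S_{k-1/2}=V_k$, and interpolate linearly to define $S_t$ for all $t\ge0$. Let $r(t)=\|S_te_1\|$. For $s,t\in[k-1,k]$ and $|\supp a|\le n_k$, the first two steps give
\[r(t)\ge\tfrac15,\qquad\big|\|S_ta\|-r(t)\|a\|_p\big|\le6\eta_k\|a\|_p,\qquad\|S_ta-S_sa\|\le5|t-s|\,\|a\|_p.\]
In particular $|r(t)-r(s)|\le5|t-s|$. The maps $T_t=S_t/r(t)$ satisfy (i), and
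\[\|T_ta-T_sa\|\le\frac{\|S_ta-S_sa\|+|r(s)-r(t)|\,\|T_sa\|}{r(t)}\le75|t-s|\,\|a\|_p.\]
Finally, $T_te_i$ involves only terms of index at least $i$ from two of the chosen sequences. This proves the last assertion.
\end{proof}

\begin{rem}
The essential point is that the constant in (ii) does not depend on $(n_k)_k$. We can therefore decide first how slowly to travel along the path, and only afterwards how many vectors must be controlled at each stage.
\end{rem}

\section{Infinite $\ell^p$ structures in arbitrary Banach spaces}

We now derive the positive parts of Theorems \ref{A} and \ref{B} by assigning a time on the path to each integer, or to each point of the given set.

\subsection{Locally bounded families}

\begin{proof}[Proof of Theorem \ref{A}, (i)$\Rightarrow$(ii) and the last assertion]
We may add all singletons to $\A$. Let $p$ be a block exponent of the basis, let $0<\ee<1$ and put $\delta=\ee/100$. Choose points $o_1,o_2,\ldots$, one in each component of the graph. For $v$ in the component of $o_l$ set
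\[h(v)=l+d(v,o_l),\qquad t(v)=\delta\sqrt{h(v)},\]
where $d$ is the graph distance. Each set $\{v:t(v)\le k\}$ is a finite union of balls. Hence there is a largest size $n_k$ of a member of $\A$ meeting it.

Apply Theorem \ref{path} with these $n_k$ and with $\ee_k=\ee/(2k)$. Choose $i_1<i_2<\cdots$ inductively so that the vectors $x_v=T_{t(v)}e_{i_v}$ form a block sequence.

Let $F\in\A$ be nonempty and let $h_F=\min_Fh$. On $F$ the function $t$ takes only the values $\tau=\delta\sqrt{h_F}$ and $\tau'=\delta\sqrt{h_F+1}$. Choose $k$ with $\tau\in[k-1,k]$, so that $|F|\le n_k$. For $a=\sum_{v\in F}a_ve_{i_v}$ we have
\[\sum_{v\in F}a_vx_v=T_\tau a+(T_{\tau'}-T_\tau)a',\]
where $a'$ is a restriction of $a$. So $(x_v)_{v\in F}$ is an $(\ee_F,p)$-system with
\[\ee_F=\frac{\ee}{2k}+\frac{75\delta}{2\sqrt{h_F}}\le\ee.\]
If $|F|\to\infty$, then $h_F\to\infty$ by local boundedness, and therefore $\ee_F\to0$.
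\end{proof}

\begin{proof}[Proof of Corollary \ref{windows}]
Let $p$ be a block exponent. We may assume that $\varphi(n)\ge2n$. Every integer belongs to finitely many of the intervals $[n,\varphi(n)]$, so they form a locally bounded family. This gives (i). For (ii), take $\varphi(n)=2n^2$. The proportion of $l$-subsets of $\{1,\ldots,N\}$ contained in $[\sqrt N,N]$ tends to $1$.
\end{proof}

\subsection{Sparse sets}

\begin{proof}[Proof of Theorem \ref{B}(i)]
Let $M$ be sparse and $0<\delta<1/100$. For $x\ne0$ put $t(x)=\delta\big|\log\|x\|_p\big|$. Choose a nondecreasing sequence $(n_k)_k$ such that $n_k\ge2|\supp x|$ for all nonzero $x\in M$ with $t(x)\le k+1$. Apply Theorem \ref{path} with $\ee_k=\delta$, and define
\[f(x)=T_{t(x)}x,\qquad f(0)=0.\]
Then $\big|\|f(x)\|-\|x\|_p\big|\le\delta\|x\|_p$ on $M$. Let $x,y\in M$ be distinct, with $\|y\|_p\le\|x\|_p$.

If $\|y\|_p\le\delta\|x\|_p$, the triangle inequality gives
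\[\big|\|f(x)-f(y)\|-\|x-y\|_p\big|\le4\delta\|x\|_p\le8\delta\|x-y\|_p.\]
Otherwise $|t(x)-t(y)|\le\delta\log(\|x\|_p/\|y\|_p)\le1$. Both times then lie in an interval $[k-1,k+1]$, so $x-y$ and $y$ have supports of size at most $n_k$. Write
\[f(x)-f(y)=T_{t(x)}(x-y)+(T_{t(x)}-T_{t(y)})y.\]
The norm of the last term is at most
\[75\delta\|y\|_p\log(\|x\|_p/\|y\|_p)\le75\delta(\|x\|_p-\|y\|_p)\le75\delta\|x-y\|_p.\]
In both cases $\big|\|f(x)-f(y)\|-\|x-y\|_p\big|\le76\delta\|x-y\|_p$.
\end{proof}

\section{Spaces showing that the conditions are necessary}\label{negative}

This section completes the proofs of Theorems \ref{A} and \ref{B}. The vectors of the spaces below carry weight sequences in $\ell^2$. Long averages have almost all their weight far out, while the two vectors of an almost isometric $\ell^1$ pair have nearly equal weights.

\subsection{The definition of the space $Z$}
Fix $0<\gamma\le1/8$ and integers $m_1<m_2<\cdots$ with $\sum_j1/m_j\le\gamma$. Put $n_j=m_j^{\,j}$ and $\theta=(1-\sum_jm_j^{-2})^{1/2}$. Let $Z$ be the completion of $c_{00}$ under a norm satisfying
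\begin{equation}\label{norm}
\|x\|=\Big(\sum_{j\ge0}w_j(x)^2\Big)^{1/2},\quad w_0(x)=\theta\|x\|_\infty,\quad w_j(x)=\frac1{m_j}\sup\sum_{l=1}^{n_j}\|E_lx\|,
\end{equation}
where the supremum is over intervals $E_1<\cdots<E_{n_j}$. To obtain such a norm, iterate (\ref{norm}) starting from $\|\cdot\|_\infty$. By the choice of $\theta$, the iterates increase and are bounded by $\|\cdot\|_1$. Their limit is a $1$-unconditional solution.

Put $w(x)=(w_j(x))_{j\ge0}$. Each $w_j$ is a lattice norm and $\|w(x)\|_2=\|x\|$. Let $P_J$ and $Q_J$ denote restriction to the coordinates $j\le J$ and $j>J$. Successive vectors $x_1<x_2<\cdots$ satisfy
\begin{align}
\Big\|\sum_{i\le n_j}x_i\Big\|&\ge\frac1{m_j}\sum_{i\le n_j}\|x_i\|,\label{lower}\\
\Big\|P_Jw\Big(\sum_{i\le k}x_i\Big)\Big\|_2&\le\gamma\sum_{i\le k}\|x_i\|+C_J\max_{i\le k}\|x_i\|,\label{means}
\end{align}
where $C_J=1+2\sum_{1\le j\le J}n_j/m_j$. The first estimate is immediate. For the second, note that an interval meets at most two of the supports without containing them. Hence $w_j(\sum x_i)\le m_j^{-1}(\sum\|x_i\|+2n_j\max\|x_i\|)$ for $j\ge1$, while $w_0(\sum x_i)\le\max\|x_i\|$. Now sum over $j\le J$.

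\subsection{Families that are not locally bounded}

\begin{proof}[Proof of Theorem \ref{A}, (ii)$\Rightarrow$(i)]
Suppose that $\A$ is not locally bounded. Then some ball, with center $o$ and radius $r\ge1$, contains sets $F_n\in\A$ with $|F_n|\to\infty$. Choose $\ee>0$ with $4r\sqrt\ee\le1/8$. Assume that for some $p$ a block sequence $(x_v)_v$ in $Z$ is an $(\ee,p)$-system on each member of $\A$.

By (\ref{lower}), $(1+\ee)n_j^{1/p}\ge(1-\ee)n_j^{1-1/j}$ for all $j$. Hence $p=1$. If $u$ and $v$ are adjacent, then $\|w(x_u)+w(x_v)\|_2\ge\|x_u+x_v\|\ge2(1-\ee)$. The parallelogram law yields
\begin{equation}\label{edge}
\|w(x_u)-w(x_v)\|_2^2\le4(1+\ee)^2-4(1-\ee)^2=16\ee.
\end{equation}
Choose $J$ with $\|Q_Jw(x_o)\|_2\le1/8$. By (\ref{edge}), $\|Q_Jw(x_v)\|_2\le1/4$ throughout the ball. By convexity of the $w_j$, the same bound holds for the average $y_n$ of $(x_v)_{v\in F_n}$. Together with (\ref{means}) this gives
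\[1-\ee\le\|y_n\|\le\frac14+(1+\ee)\Big(\frac18+\frac{C_J}{|F_n|}\Big),\]
which is false for large $n$.
\end{proof}

\subsection{Sets that are not sparse}
Fix $1\le p<\infty$. Let $Y$ be the $p$-convexification of $Z$, that is, the completion of $c_{00}$ under $\|x\|_Y=\||x|^p\|^{1/p}$. Put $W(x)=w(|x|^p)$. Each $W_j^{1/p}$ is a lattice norm and $\|W(x)\|_2=\|x\|_Y^p$.

Disjointly supported vectors satisfy $\|\sum x_i\|_Y^p\le\sum\|x_i\|_Y^p$. Together with (\ref{lower}), this shows that no exponent other than $p$ can be a block exponent. Therefore $p\in\K(Y)$.

By (\ref{lower}), no block sequence of $Y$ is equivalent to the basis of $c_0$. As the basis is $1$-unconditional, it is boundedly complete. Hence the balls of $Y$ are compact for coordinatewise convergence. Also $Y$ is a separable dual, so Lipschitz curves in $Y$ are differentiable almost everywhere (see \cite[Chapter 5]{BL}).

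For $z\in\rr^k$ and $s=\{s_1<\cdots<s_k\}$ write $z_s=\sum_iz_ie_{s_i}$. Set
\[C(z)=\{0,e_1\}\cup\{z_s:|s|=k,\ \min s\ge2\}\subseteq\ell^p.\]
The next proof uses a decomposition along successive coordinates of the kind found in \cite{KR}, \cite{AKT} and \cite{BLS}.

\begin{lem}\label{test}
Let $\gamma$ be sufficiently small, depending on $p$. Let $(z^n)_n$ be finite sequences with $\|z^n\|_p=1$ and $\|z^n\|_\infty\to0$. Let $g_n:C(z^n)\to Y$ satisfy $g_n(0)=0$ and
\begin{equation}\label{bilip}
(1-\gamma)\|x-y\|_p\le\|g_n(x)-g_n(y)\|_Y\le\|x-y\|_p.
\end{equation}
Then $(g_n(e_1))_n$ is not norm convergent.
\end{lem}

\begin{proof}
We write $o(1)$ for quantities whose modulus is bounded by a function of $\gamma$ and $p$ alone that tends to $0$ with $\gamma$.

Suppose that the sequence converges. Choose $v\in c_{00}$ with $\|v\|_Y\le1$ and $\|g_n(e_1)-v\|_Y\le\gamma$ for all large $n$. Choose $J$ with $\|Q_JW(v)\|_2\le\gamma$. Fix a large $n$ such that $z=z^n\in\rr^k$ also satisfies $C_J(2\|z\|_\infty)^p\le\gamma$.

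Put $G(s)=g_n(z_s)$ for $|s|=k$. Fix a free ultrafilter $\mathcal U$, and extend $G$ to shorter sets by the coordinatewise limits
\[G(s_1,\ldots,s_{i-1})=\lim_{s_i\to\mathcal U}G(s_1,\ldots,s_i).\]
Let $d(s_1,\ldots,s_i)=G(s_1,\ldots,s_i)-G(s_1,\ldots,s_{i-1})$. This tends to $0$ coordinatewise as $s_i\to\mathcal U$. Changing only $s_i$ moves $z_s$ by at most $2|z_i|$. Taking limits first in the later indices and then in the changed index, we obtain $\|d(s_1,\ldots,s_i)\|_Y\le2|z_i|$.

Let $h\in c_{00}$ be within $\gamma$ of $G(\emptyset)$. By a gliding hump argument we find a $k$-set $s$ and successive finitely supported restrictions $d_i$ of the vectors $d(s_1,\ldots,s_i)$ such that
\[\|G(s)-h-D\|_Y\le2\gamma,\qquad\text{where }D=d_1+\cdots+d_k.\]
Both $s$ and the support of $D$ can be taken beyond any given integer. Do this twice, to get $s<s'$ and $h<D<D'$. By (\ref{bilip}), $\|D-D'\|_Y\ge2^{1/p}-o(1)$. By the upper $p$-estimate, one of the two vectors, say $D$, has norm at least $1-o(1)$.

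Applying (\ref{means}) to the vectors $|d_i|^p$ gives $\|P_JW(D)\|_2\le(2^p+1)\gamma$. Hence $\|Q_JW(D)\|_2\ge1-o(1)$. Let $y=h+D$. Then $W(y)\ge W(D)$ and $\|y\|_Y\le1+2\gamma$, so $\|P_JW(y)\|_2=o(1)$.

Thus $W(v)^{1/p}$ and $W(y)^{1/p}$ are within $o(1)$ of two disjointly supported vectors in the unit ball of $\ell^{2p}$. It follows that
\[\|v-y\|_Y\le\big\|W(v)^{1/p}+W(y)^{1/p}\big\|_{2p}\le2^{1/(2p)}+o(1).\]
But (\ref{bilip}), applied to $e_1$ and $z_s$, gives $\|v-y\|_Y\ge2^{1/p}-o(1)$. For small $\gamma$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
Sufficiency is part (i). Let $M$ be solid, symmetric and not sparse. Take $\gamma$ as in Lemma \ref{test}, and suppose that some $f:M\to Y$ satisfies (\ref{bilip}). Since $M$ is solid, there are $r>0$ and finitely supported $y_n\in M$ with $\|y_n\|_p\ge r$ and $|\supp y_n|\to\infty$. After passing to a subsequence, one of two cases occurs.

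\smallskip
\textbf{Case 1:} $\|y_n\|_\infty\to0$. Let $z^n$ list the nonzero coordinates of $y_n/\|y_n\|_p$. Choose $0<\lambda\le r$ with $\lambda e_1\in M$. Then $\lambda C(z^n)\subseteq M$, and the maps $g_n(x)=(f(\lambda x)-f(0))/\lambda$ contradict Lemma \ref{test}.

\smallskip
\textbf{Case 2:} $\|y_n\|_\infty\ge c>0$ for all $n$. Then $ue_1\in M$ for $0\le u\le c$. Let $u_0\in(0,c)$ be a point of differentiability of $u\mapsto f(ue_1)$, and put $z^n=n^{-1/p}1_n$. By solidity and symmetry there are positive $\lambda_n\to0$ with $u_0e_1+\lambda_nC(z^n)\subseteq M$. Define
\[g_n(x)=\frac{f(u_0e_1+\lambda_nx)-f(u_0e_1)}{\lambda_n}.\]
Then $g_n(e_1)$ converges to the derivative at $u_0$, again contradicting Lemma \ref{test}.
\end{proof}

\section{The optimal rate in Dvoretzky's theorem}

In this section we prove Theorem \ref{C}. In the Euclidean case, rotation invariance makes the error of one step quadratic in its length. We write $|\cdot|$ for the Euclidean norm. An operator $A$ on a Euclidean space is an \emph{$\eta$-isometry} if $\big|\|Ax\|-|x|\big|\le\eta|x|$ for all $x$. A norm $\rho$ on $\rr^2$ is \emph{absolute} if it is $1$-unconditional and $\rho(1,0)=\rho(0,1)=1$.

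\subsection{Two lemmas}

\begin{lem}\label{conc}
For every $n$ and $0<\eta<1$ there is $N(n,\eta)$ with the following property. If $N\ge N(n,\eta)$ and $A,B:\ell^2_N\to X$ are $\eta$-isometries, then there are linear isometries $O,O':\ell^2_n\to\ell^2_N$ and an absolute norm $\rho$ such that
\[\big|\|AOa+BO'b\|-\rho(|a|,|b|)\big|\le2\eta(|a|+|b|)\quad\text{for all }a,b\in\ell^2_n.\]
\end{lem}

\begin{proof}
Let $\xi,\xi'$ be independent and uniformly distributed on $S^{N-1}$. Put $\rho_0(\alpha,\beta)=\mathbb E\|\alpha A\xi+\beta B\xi'\|$. This is a $1$-unconditional norm whose values at $(1,0)$ and $(0,1)$ are within $\eta$ of $1$.

Choose $O,O'$ independently and uniformly at random. For fixed $a,b$ with $|a|+|b|=1$, the variable $\|AOa+BO'b\|$ has mean $\rho_0(|a|,|b|)$ and is a $2$-Lipschitz function of two independent uniform points of $S^{N-1}$. By concentration of measure on the sphere (see \cite{MS}), its variance is $O(1/N)$. Apply Chebyshev's inequality on a finite net, depending only on $n$ and $\eta$. For large $N$ this gives $O,O'$ satisfying the estimate with $\rho_0$ and error $\eta(|a|+|b|)$.

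Finally put $\rho(\alpha,\beta)=\rho_0\big(\alpha/\rho_0(1,0),\beta/\rho_0(0,1)\big)$. It differs from $\rho_0$ by at most $\eta(|\alpha|+|\beta|)$.
\end{proof}

In the next lemma, squares and square roots are taken coordinatewise.

\begin{lem}\label{chords}
Let $\rho$ be an absolute norm, and let $\delta_1,\ldots,\delta_m>0$ have sum at least $4$. There are points $P_0=(1,0),P_1,\ldots,P_m=(0,1)$ in the positive part of the unit sphere of $\rho$ such that for all $1\le i\le m$ and $\lambda\in[0,1]$,
\[\Big|\rho\Big(\sqrt{\lambda P_{i-1}^2+(1-\lambda)P_i^2}\Big)-1\Big|\le\delta_i^2.\]
\end{lem}

\begin{proof}
By approximation and compactness we may assume that $\rho$ is $C^1$ away from $0$. Write $P^*=\nabla\rho(P)$. As $P$ moves along the unit sphere from $(1,0)$ to $(0,1)$, each of the four coordinates of $(\sqrt P,P^*)$ moves continuously and monotonically between $0$ and $1$. This curve has $\ell^1$-length $4$. Divide it into $m$ consecutive arcs of lengths at most $\delta_1,\ldots,\delta_m$.

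Let $P,R$ correspond to the ends of the $i$-th arc. Put $S=\lambda P+(1-\lambda)R$ and $Q=\sqrt{\lambda P^2+(1-\lambda)R^2}$. In each coordinate,
\[Q^2-S^2=\lambda(1-\lambda)(P-R)^2,\qquad Q+S\ge2S\ge\lambda(1-\lambda)(\sqrt P+\sqrt R)^2.\]
Hence $S\le Q\le S+(\sqrt P-\sqrt R)^2$, which gives $\rho(Q)\le1+\delta_i^2$. In the other direction, $\rho(Q)\ge\langle P^*,S\rangle\ge\langle P^*,R\rangle$, and
\[1-\langle P^*,R\rangle\le\langle P^*-R^*,P-R\rangle\le2\|P^*-R^*\|_1\|\sqrt P-\sqrt R\|_1\le\delta_i^2.\qedhere\]
\end{proof}

\subsection{The proof of Theorem \ref{C}}
Put $I_k=\{n\in\nn:2^k\le n<2^{k+1}\}$. The implication (ii)$\Rightarrow$(iii) is trivial.

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
Choose $0=k_0<k_1<\cdots$ such that
\[\sum_{k_{l-1}\le k<k_l}\sqrt{\ee_k/2}\ge4\quad\text{for all }l\ge1.\]
Put $d_l=2^{k_l+1}$ and $\eta_l=\frac1{10}\min_{k<k_l}\ee_k$. We first find operators $R_l:\ell^2_{d_{l+1}}\to X$, $l\ge0$, and absolute norms $\rho_l$, $l\ge1$, such that
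\begin{equation}\label{stage}
\big|\|R_{l-1}a+R_lb\|-\rho_l(|a|,|b|)\big|\le2\eta_l(|a|+|b|)\quad\text{for }a,b\in\ell^2_{d_l}.
\end{equation}
Take increasing integers $N_j\ge N(d_{2j+2},\eta_{2j+2})$, $j\ge0$. By Dvoretzky's theorem there are $\eta_{2j+2}$-isometries $A_j:\ell^2_{N_j}\oplus_2\ell^2_{N_j}\to X$. Apply Lemma \ref{conc} to the restriction of $A_j$ to its second summand and the restriction of $A_{j+1}$ to an $N_j$-dimensional subspace of its first summand. This defines $R_{2j}$ and $R_{2j+1}$, and gives (\ref{stage}) for odd $l$. For even $l$, the maps $R_{l-1}$ and $R_l$ are restrictions of $A_{l/2}$ to orthogonal subspaces, so (\ref{stage}) holds with the Euclidean norm.

Let $P_k$, $k_{l-1}\le k\le k_l$, be given by Lemma \ref{chords} for $\rho_l$, with the step from $P_k$ to $P_{k+1}$ governed by $\sqrt{\ee_k/2}$. For these $k$ and $n\in I_k$ define
\[x_n=P_k(1)R_{l-1}e_n+P_k(2)R_le_n.\]
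When $k=k_l$, the stages $l$ and $l+1$ both give $x_n=R_le_n$, so the sequence is well defined.

Let $k_{l-1}\le k<k_l$ and let $a$ be a unit vector supported in $I_k\cup I_{k+1}$. Put $\lambda=\sum_{n\in I_k}a_n^2$. Then $\sum a_nx_n=R_{l-1}a'+R_la''$, where
\[(|a'|,|a''|)=\sqrt{\lambda P_k^2+(1-\lambda)P_{k+1}^2}.\]
By (\ref{stage}) and Lemma \ref{chords}, $\big|\|\sum a_nx_n\|-1\big|\le\ee_k/2+4\eta_l\le\ee_k$.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i)]
Let $(x_n)_n$ be such a sequence in $\ell^4$, and let $(g_n)_n$ be independent standard Gaussian variables. Put
\[G_k=2^{-k/2}\sum_{n\in I_k}g_nx_n,\qquad u_k=2^{-k}\sum_{n\in I_k}x_n^2\in\ell^2.\]
For $\alpha,\beta\in\{0,1\}$ we compute the fourth moment first coordinatewise, and then from the hypothesis:
\[3\|\alpha u_k+\beta u_{k+1}\|_2^2=\mathbb E\|\alpha G_k+\beta G_{k+1}\|_4^4=(\alpha+\beta)^2+O(\ee_k+2^{-k}).\]
By the parallelogram law, $\|u_k-u_{k+1}\|_2^2=O(\ee_k+2^{-k})$. If $\sum_k\sqrt{\ee_k}<\infty$, then $(u_k)_k$ converges in $\ell^2$ to a vector of norm $1/\sqrt3$.

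On the other hand, coordinate functionals have norm one, so $\sum_{n\in I_k}x_n(j)^2\le(1+\ee_k)^2$ for every $j$. Hence $u_k\to0$ coordinatewise, a contradiction.
\end{proof}

\begin{rem}
For block sequences and Krivine's theorem on the sets $I_k\cup I_{k+1}$, Theorem \ref{path} shows that $\sum_k\ee_k=\infty$ is sufficient: advance the time by $\ee_k/150$ between $I_k$ and $I_{k+1}$. Estimates (\ref{edge}) and (\ref{means}) show that $\sum_k\sqrt{\ee_k}=\infty$ is necessary. We do not know the exact condition in that case.
\end{rem}

\end{document}
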